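\documentclass[11pt,leqno]{amsproc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\def\xR{\mathbf{R}}
\def\eps{\varepsilon}
\def\mez{\frac12}
\def\tdm{\frac32}
\def\ny{\nabla_{x,y}}
\def\nz{\nabla_{x,z}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\sD{\mathscr{D}}
\def\bu{\mathbf{u}}
\def\tO{\widetilde{\Omega}}

\title[The Cauchy problem for gravity water waves]{A short proof of the Alazard--Burq--Zuily theorem on gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard, Burq and Zuily solved the Cauchy problem for gravity water waves with surface in $H^{s+1/2}(\xR^d)$ and surface velocity in $H^s(\xR^d)$, for every $s>1+d/2$ and over an arbitrary bottom. We give a short and self-contained proof of their theorem. It relies on the product rule in Sobolev spaces and on integration by parts. It uses neither paradifferential calculus nor an existence theorem for smooth data.
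\end{abstract}

\maketitle

\section{Introduction}

This paper concerns local existence and uniqueness for gravity water waves, in any dimension, when the velocity is barely Lipschitz.

For smooth data the problem was solved by Wu~\cite{Wu1,Wu2} and, over a smooth bottom, by Lannes~\cite{La}. Alazard, Burq and Zuily~\cite{ABZ} reached the Lipschitz threshold, where the curvature of the surface may be unbounded, with no assumption on the bottom. They factor the Laplacian into two paradifferential parabolic operators, paralinearize the Dirichlet-Neumann operator and symmetrize the equations. A second symmetrization handles differences of solutions, and a separate argument produces smooth solutions. Wang, Zhang, Zhao and Zheng~\cite{WZZZ} extended this method to rotational flows. Ifrim, Pineau, Tataru and Taylor~\cite{IPTT} reached the same threshold for rotational flows in bounded domains without paralinearization. They use refined elliptic estimates, higher order energies, a distance functional and a new construction of regular solutions. Dispersive estimates allow one to go below the threshold, with considerably more work~\cite{ABZS,Ai,IPT}.

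Our aim is to show that the theorem of~\cite{ABZ} follows from the classical energy method. Let $\eta$ be the elevation, and let $\psi$ and $(V,B)$ be the potential and the velocity at the surface. Set
\begin{equation}\label{good}
\Lambda=\langle D_x\rangle^{s+\mez},\qquad \theta=\Lambda\eta,\qquad \omega=\Lambda\psi-B\Lambda\eta .
\end{equation}
We prove that, with $G(\eta)$ the Dirichlet-Neumann operator and $a$ the Taylor coefficient,
\begin{equation}\label{model}
(\partial_t+V\cdot\nabla)\theta-G(\eta)\omega\in L^2,\qquad
(\partial_t+V\cdot\nabla)\omega+a\theta\in H^{\mez}.
\end{equation}
This system has the energy $\int a\theta^2+\omega G(\eta)\omega$, so the symbol of $G(\eta)$ is never needed.

The function $\omega$ is Alinhac's good unknown~\cite{Al}. For smooth solutions, and with ordinary derivatives in place of $\Lambda$, the reduction \eqref{model} and its energy are those of Iguchi~\cite{Ig} and Lannes~\cite[Chapter~4]{LaB}. The good unknown was used inside the fluid by Alazard--M\'etivier~\cite{AM} and Masmoudi--Rousset~\cite{MR}. Three observations make this route available at the Lipschitz threshold, and make it short.

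First, after straightening the surface, the equations $v=\ny\phi$ and $\dv_{x,y}v=0$ are \emph{bilinear} in the velocity and the change of variables. One bilinear estimate then gives the first half of \eqref{model}, with no loss.

Second, the energy estimate survives the addition of a viscosity $\eps\Delta$ at the regularity of the theorem. This regularization is used in~\cite[Section~6]{ABZ} for very smooth data. Here it produces the rough solution directly.

Third, we compare two solutions through the kinetic energy of their difference on the intersection of the domains, plus the integral of the pressure over the symmetric difference. Working on the intersection, with the pressure measuring the gap between the surfaces, is an idea of~\cite{IPTT}, where the second term is a weighted boundary integral of $|P_1-P_2|^2$. With a volume integral instead, the pressure terms on the boundary cancel exactly. The same computation gives uniqueness and the convergence of the viscous solutions.

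\subsection{Assumptions on the domain}
Let $d\ge1$, $x\in\xR^d$ and $y\in\xR$. The symbols $\nabla$, $\dv$ and $\Delta$ without subscript refer to $x$. At a given time the fluid fills
$$
\Omega=\{(x,y)\in\cO:\ y<\eta(x)\},
$$
and $\Sigma$ denotes the graph of $\eta$. As in~\cite{ABZ}, the container $\cO$ is any connected open set which contains a strip around the free surface. We need this only at time $0$: for some $h,h'>0$,
\begin{equation}\label{strip}
\{(x,y):\ \eta_0(x)-h<y<\eta_0(x)+h'\}\subset\cO .
\end{equation}

\subsection{The equations}
For Lipschitz $\eta$, let $H^{1,0}(\Omega)$ be the Hilbert space of those $\varphi\in H^1_{loc}(\Omega)$ which have their gradient in $L^2(\Omega)$ and zero trace on $\Sigma$. Smooth functions vanishing in a strip along $\Sigma$ are dense in it, by a cut-off and Meyers--Serrin approximation. It is therefore the space used in~\cite{ABZ}. For $f\in H^{1/2}(\xR^d)$, the Riesz theorem gives a unique function $\cH f$ with gradient in $L^2(\Omega)$ such that
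\begin{equation}\label{var}
\cH f|_\Sigma=f,\qquad \int_\Omega\ny\cH f\cdot\ny\varphi=0\quad\text{for all }\varphi\in H^{1,0}(\Omega).
\end{equation}
Set $G(\eta)f=N\cdot\ny\cH f|_\Sigma$, where $N=(-\nabla\eta,1)$. The potential is $\phi=\cH\psi$ and the velocity is $v=(v_x,v_y)=\ny\phi$; these subscripts denote components. The trace $u=(V,B)$ of $v$ on $\Sigma$ is the solution of the linear system
\begin{equation}\label{VB}
V+B\nabla\eta=\nabla\psi,\qquad B-V\cdot\nabla\eta=G(\eta)\psi,
\end{equation}
whose determinant is $1+|\nabla\eta|^2$. We write $u=\bu(\eta)\psi$.

The equations of Zakharov~\cite{Za} and Craig--Sulem~\cite{CS} are
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi=-g\eta-\mez|\nabla\psi|^2+\mez\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}.
\end{equation}
By \eqref{VB} they read $\partial_tU=F(U)$, where $U=(\eta,\psi)$ and
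\begin{equation}\label{F}
F(U)=\Bigl(B-V\cdot\nabla\eta,\ \ \mez|u|^2-g\eta-V\cdot\nabla\psi\Bigr).
\end{equation}
Note that $F(U)$ is a polynomial in $(\eta,\nabla\eta,u)$.

\subsection{The pressure and the Taylor condition}
We take from~\cite{ABZ} the definition of the pressure $P$ and of the Taylor coefficient $a$ as functions of $U$:
\begin{equation}\label{P}
R=\cH\Bigl(g\eta+\mez|u|^2\Bigr),\qquad q=R-\mez|v|^2,\qquad P=q-gy,\qquad a=-\partial_yP|_\Sigma .
\end{equation}
Thus $P=0$ on $\Sigma$. The Taylor condition asks for a positive lower bound on $a$.

\subsection{Main result}
We prove the main theorem of~\cite{ABZ}.

\begin{theo}[Alazard--Burq--Zuily]\label{main}
Let $d\ge1$ and $s>1+d/2$. Suppose that $\eta_0,\psi_0\in H^{s+\mez}(\xR^d)$, that $V_0,B_0\in H^s(\xR^d)$, that \eqref{strip} holds, and that $a_0\ge c$ for a constant $c>0$. Then, for some $T>0$, the system \eqref{ww} has exactly one solution $(\eta,\psi)\in C^0([0,T];H^{s+\mez}\times H^{s+\mez})$ with initial value $(\eta_0,\psi_0)$ and with the following properties:
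\begin{enumerate}
\item $(V,B)\in C^0([0,T];H^s\times H^s)$;
\item $\{\eta(t,x)-h/2<y<\eta(t,x)\}\subset\Omega(t)$ for $0\le t\le T$;
\item $a\ge c/2$ on $[0,T]\times\xR^d$.
\end{enumerate}
\end{theo}

\subsection{Plan of the paper}
Section~\ref{S2} lists the textbook facts that we take for granted and proves one commutator lemma. Section~\ref{S3} treats the Dirichlet-Neumann operator. The energy estimate is in Section~\ref{S4}, the comparison of two solutions in Section~\ref{S5}, and the proof of Theorem~\ref{main} in Section~\ref{S6}.

\section{Product rules and commutators}\label{S2}

We fix $s>1+d/2$, set $n=d+1$, and choose $\kappa$ with
$$
0<\kappa<\min\bigl(\tfrac12,\ s-1-\tfrac d2\bigr).
$$
In particular $s>3/2$ and $s-1/2>n/2+\kappa$.

\subsection{Sobolev spaces}
The norm of $H^\mu(\xR^d)$ is written $|\cdot|_\mu$, and $\langle\cdot,\cdot\rangle$ is the $L^2(\xR^d)$ pairing. Let $S=S_b=\{(x,z)\in\xR^d\times(-b,0)\}$. For $\mu\in\xR$, the space $H^\mu(S)$ consists of the restrictions to $S$ of elements of $H^\mu(\xR^n)$, and its norm is written $\|\cdot\|_\mu$. We use the following facts (see~\cite[Chapter~8]{Ho}, \cite{LM}, \cite{Tr}).

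\smallskip
(a) On $\xR^k$, and hence on $S$ with $k=n$, multiplication is continuous
\begin{equation}\label{pr}
H^\alpha\times H^\beta\to H^\gamma\quad\text{if}\quad \alpha+\beta>0,\quad\gamma\le\min(\alpha,\beta),\quad\gamma<\alpha+\beta-k/2 .
\end{equation}
So for $\alpha>k/2$ the elements of $H^\alpha$ multiply $H^\beta$ whenever $-\alpha<\beta\le\alpha$. If $\alpha>k/2$, $f\in H^\alpha$ and $\inf(1+f)>0$, then $(1+f)^{-1}-1\in H^\alpha$, with a bound depending only on this infimum and on the norm of $f$.

\smallskip
(b) The spaces $H^\mu(S)$ form an interpolation scale, $H^{-1}(S)$ is the dual of $H^1_0(S)$, and $\|f\|_\mu$ is equivalent to $\|f\|_{\mu-1}+\|\nz f\|_{\mu-1}$ for $\mu\ge1$. One has $H^\mu(S)\subset L^2_zH^\mu_x$ for $\mu\ge0$, and $H^\mu(S)\subset C^0_zH^{\mu-1/2}_x$ for $\mu>1/2$.

\smallskip
(c) If $f\in L^2_zH^{\mu}_x$ and $\partial_zf\in L^2_zH_x^{\mu-1}$, then $f\in C^0_zH_x^{\mu-1/2}$, with the corresponding bound. Applied to the last component of a vector field $Q$ on $S$, this gives
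\begin{equation}\label{ntrace}
\dv_{x,z}Q=0\quad\Longrightarrow\quad \bigl|Q_n|_{z=0}\bigr|_{\mu-\mez}\le C\|Q\|_\mu\qquad(\mu\ge0).
\end{equation}

\smallskip
(d) If $A$ is a uniformly positive symmetric matrix with $A-I\in H^\infty(S)$, if $f\in H^1_0(S)$ and if $\dv_{x,z}(A\nz f)\in H^\infty(S)$, then $f\in H^\infty(S)$.

\subsection{Commutators}
The operator $\Lambda$ acts in $x$ only, so it maps $H^\mu(S)$ to $H^{\mu-s-1/2}(S)$. Set
$$
\cR(f_1,f_2)=\Lambda(f_1f_2)-f_1\Lambda f_2-f_2\Lambda f_1 .
$$

\begin{lemm}\label{comm}
On $S$ we have
\begin{equation}\label{c1}
\|\cR(f_1,f_2)\|_{\mez}\le C\|f_1\|_{s+\mez}\|f_2\|_s .
\end{equation}
On $\xR^d$ we have
\begin{gather}
|\cR(f_1,f_2)|_0\le C|f_1|_s|f_2|_{s-\mez},\label{c2}\\
|\cR(f_1,f_2)|_{\mez}\le C|f_1|_s|f_2|_s,\qquad
\bigl|[[\Lambda,f_1],f_2]f_3\bigr|_{\mez}\le C|f_1|_s|f_2|_s|f_3|_{s-1}.\label{c3}
\end{gather}
\end{lemm}

\begin{proof}
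Let $p(\xi)=\langle\xi\rangle^{s+1/2}$. Its second derivatives are $O(\langle\xi\rangle^{s-3/2})$, and $s>3/2$. Hence the Fourier multiplier of the double commutator satisfies
$$
|p(\xi_1+\xi_2+\xi_3)-p(\xi_1+\xi_3)-p(\xi_2+\xi_3)+p(\xi_3)|\le C\langle\xi_1\rangle\langle\xi_2\rangle\sum_j\langle\xi_j\rangle^{s-\tdm}.
$$
The multiplier of $\cR$ obeys the same bound with $\xi_3=0$. For \eqref{c1} we extend the functions to $\xR^n$; the bound only increases if the horizontal frequencies are replaced by the full ones.

Replace each $\widehat{f_j}$ by its modulus, which preserves the norms. It then suffices to estimate
$$
(\langle D\rangle^{s-\mez}f_1)(\langle D\rangle f_2)\qquad\text{and}\qquad(\langle D\rangle f_1)(\langle D\rangle^{s-\mez}f_2).
$$
For \eqref{c1} we use $H^1\cdot H^{s-1}\subset H^{1/2}$ and $H^{s-1/2}\cdot H^{1/2}\subset H^{1/2}$ on $\xR^n$. For \eqref{c2} we use $H^{1/2}\cdot H^{s-3/2}\subset L^2$ and $H^{s-1}\cdot L^2\subset L^2$ on $\xR^d$. In \eqref{c3}, each of the corresponding double or triple products has one factor in $H^{1/2}$ and the others in $H^{s-1}$. All these cases are covered by \eqref{pr}.
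\end{proof}

\section{The Dirichlet-Neumann operator}\label{S3}

\subsection{Straightening the free boundary}\label{S3.1}
We use a smoothing change of variables as in~\cite{La}. As in~\cite{ABZE}, it does not depend on $\eta$ away from the surface.

Let $\ell=h/4$, let $\chi_0\in C_0^\infty(-1,1)$ satisfy $\chi_0(0)=1$, and set $\mathcal Ef=\chi_0(z\langle D_x\rangle/\ell)f$. By Plancherel's theorem $\mathcal E$ maps $H^\mu(\xR^d)$ to $H^{\mu+1/2}(\xR^n)$. Also $\mathcal Ef=0$ for $z\le-\ell$. Choose $\delta>0$ so small that $|f|_s\le2\delta$ implies $|\partial_z\mathcal Ef|\le1/2$ and $|f|\le\min(h,h')/4$ pointwise. Let
$$
\cB=\{\eta\in H^s:\ |\eta-\eta_0|_s<\delta\},
$$
with the topology of $H^s$, and fix $\eta_*\in\cB\cap H^\infty$. Every $\eta\in\cB$ has property (2) of Theorem~\ref{main}. For $\eta\in\cB$ put
$$
\rho=z+\varrho,\qquad\varrho=\eta_*+\mathcal E(\eta-\eta_*).
$$
Then $\partial_z\rho\ge1/2$, and $(x,z)\mapsto(x,\rho(x,z))$ is a bi-Lipschitz map onto $\Omega$ from the fixed domain
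$$
\tO=\{(x,z):\ z<0,\ (x,z+\eta_*(x))\in\cO\}\supset S_{3\ell}.
$$
A function on $\Omega$ and its pull-back to $\tO$ are denoted by the same letter. For a vector $w=(w_x,w_y)$ set
\begin{equation}\label{JK}
Jw=w+w_y\nz\varrho,\qquad Kw=w+(w_x\partial_z\varrho,\ -w_x\cdot\nabla\varrho).
\end{equation}
The chain rule gives $\nz f=J\ny f$ and $\dv_{x,z}(Kw)=\partial_z\rho\,\dv_{x,y}w$. Therefore
$$
L:=\dv_{x,z}(A\nz\,\cdot\,)=\partial_z\rho\,\Delta_{x,y},\qquad A=KJ^{-1}=\partial_z\rho\,(J^{-1})^{T}J^{-1}.
$$
The matrix $A$ is symmetric, bounded and positive definite, uniformly for $\eta\in\cB$.

Let $r\ge s$. By fact (a), the matrices $A-I$, $K-I$ and $J^{\pm1}-I$ are bounded in $H^{r-1/2}(S_{3\ell})$ in terms of $|\eta|_r$. For two surfaces in $\cB$ which are bounded in $H^r$,
\begin{equation}\label{dA}
\|A_1-A_2\|_{\mu-\mez}+\|J_1^{-1}-J_2^{-1}\|_{\mu-\mez}\le C|\eta_1-\eta_2|_\mu\qquad(\tfrac12\le\mu\le r),
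\end{equation}
and these differences vanish for $z\le-\ell$.

\emph{Conventions.} Constants may depend on $d,s,g,\cB,\eta_*,\ell$ and on the indices. Unless a strip is specified, a bound for $\|f\|_\mu$ is asserted on every $S_b$ with $b<3\ell$. The constant may depend on $b$, and the norms on the right are taken on a slightly larger strip.

\subsection{Elliptic regularity and continuity}

\begin{prop}\label{ell}
Let $r\ge s$, $\eta\in\cB\cap H^r$ and $1\le\mu\le r+1/2$. If $f\in H^1(S_b)$ for all $b<3\ell$, then
\begin{equation}\label{loc}
\|f\|_\mu\le C(|\eta|_r)\Bigl(\|Lf\|_{\mu-2}+\bigl|f|_{z=0}\bigr|_{\mu-\mez}+\|f\|_1\Bigr)
\end{equation}
whenever the right side is finite. The same holds for any two nested strips. If $f\in H^1(S_b)$ vanishes at $z=-b$, then \eqref{loc} holds with all norms on $S_b$ and without the last term.
\end{prop}

\begin{proof}
We begin with the last assertion. Subtracting a lifting of the trace, we may assume that $f\in H^1_0(S_b)$. The case $\mu=1$ is the Lax--Milgram lemma.

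Let $2\le\mu\le r+1/2$ and suppose the result known for $\mu-1$. Approximating $\eta$ and $Lf$ by $H^\infty$ functions and using fact (d), we may assume that $f\in H^\infty(S_b)$. By \eqref{pr}, any product of a first derivative of $A$ and a first derivative of $f$ is bounded in $H^{\mu-2}$ by $C\|f\|_{\mu-\kappa}$. For $j\le d$ we have $\partial_jf\in H^1_0$ and
$$
L\partial_jf=\partial_jLf-\dv_{x,z}(\partial_jA\,\nz f).
$$
Hence $\|\partial_jf\|_{\mu-1}\le C(\|Lf\|_{\mu-2}+\|f\|_{\mu-\kappa})$. Solving the equation for $\partial_z^2f$ gives the same bound for $\|\partial_z^2f\|_{\mu-2}$, and so for $\|f\|_\mu$. We absorb $\|f\|_{\mu-\kappa}$ by interpolating between $H^\mu$ and $H^1$. Thus the case $\mu-1$ implies the case $\mu$. This gives $\mu=2$, then $1\le\mu\le2$ by interpolation of the solution operator, and then all $\mu$ by induction.

To prove \eqref{loc}, apply this to $\chi f$, where $\chi(z)$ is a cut-off equal to $1$ on the smaller strip. The commutator
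\begin{equation}\label{Lchi}
[L,\chi]f=A\nz\chi\cdot\nz f+\dv_{x,z}(fA\nz\chi)
\end{equation}
is bounded in $H^{\mu-2}$ by $C\|f\|_{\max(1,\mu-1)}$. We conclude in finitely many steps.
\end{proof}

We call $f$ a \emph{variational solution with source} $\sigma$ if $\nz f\in L^2(\tO)$ and $\int_{\tO}A\nz f\cdot\nz\varphi=-\sigma(\varphi)$ for all $\varphi\in H^{1,0}(\tO)$. Here $\sigma\in H^{-1}(S_{3\ell})$ is required to vanish for $z<-b$, for some fixed $b<3\ell$. Test this identity with $\varphi=f-\mathcal E(f|_{z=0})$, then use Poincar\'e's inequality in $S_{3\ell}$ and \eqref{loc}. We obtain
\begin{equation}\label{glob}
\|\nz f\|_{L^2(\tO)}+\|f\|_\mu\le C\Bigl(\|\sigma\|_{\mu-2}+\bigl|f|_{z=0}\bigr|_{\mu-\mez}\Bigr)\qquad(1\le\mu\le r+\tfrac12).
\end{equation}

\begin{coro}\label{lip}
Let $r\ge s$ and $1/2\le\mu\le r$. For $\eta\in\cB\cap H^r$,
\begin{equation}\label{Hf}
\|\cH f\|_{\mu+\mez}+|G(\eta)f|_{\mu-1}+|\bu(\eta)f|_{\mu-1}\le C(|\eta|_r)|f|_\mu .
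\end{equation}
If $U_1,U_2$ are bounded in $H^r$ and $\eta_1,\eta_2\in\cB$, then, as functions on $\tO$,
\begin{equation}\label{dH}
\|\phi_1-\phi_2\|_{\mu+\mez}+\|v_1-v_2\|_{\mu-\mez}+\|v_1-v_2\|_{L^2(\tO)}\le C|U_1-U_2|_\mu .
\end{equation}
In particular $U\mapsto u$ and $U\mapsto F(U)$ are Lipschitz from such bounded sets to $H^{r-1}$.
\end{coro}

\begin{proof}
The function $\cH f$ is a variational solution with source $0$, and $G(\eta)f=(A\nz\cH f)_n|_{z=0}$. So \eqref{Hf} follows from \eqref{glob}, \eqref{ntrace} and \eqref{VB}. The function $\phi_1-\phi_2$ is a variational solution for $A_1$ with source $\dv_{x,z}((A_2-A_1)\nz\phi_2)$, and $\nz\phi_2\in H^{r-1/2}$ multiplies $H^{\mu-1/2}$. So \eqref{dH} follows from \eqref{glob} and \eqref{dA}. For the last claim take $\mu=r$ and pass to the traces.
\end{proof}

By Green's formula, $G(\eta)$ is symmetric and $\langle G(\eta)f,f\rangle=\int_\Omega|\ny\cH f|^2$. This is the minimum of $\int_{\tO}A\nz\varphi\cdot\nz\varphi$ over all $\varphi$ with trace $f$. The trace and Poincar\'e inequalities give
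\begin{equation}\label{Gpos}
|f|_{\mez}^2\le C\bigl(\langle G(\eta)f,f\rangle+|f|_0^2\bigr)\qquad(\eta\in\cB).
\end{equation}
Since $A\in L^\infty(\tO)$ depends continuously on $\eta$, the minimum property also shows that
\begin{equation}\label{Gcont}
\eta\mapsto G(\eta)\text{ and }\eta\mapsto\bu(\eta)\text{ are continuous from }\cB\text{ to }\mathcal L(H^{\mez},H^{-\mez}).
\end{equation}

\subsection{Linearization of the Dirichlet-Neumann operator}
The next result replaces paralinearization. It says that $\Lambda$ acts on $G(\eta)\psi$ like the shape derivative computed in~\cite{La}, up to an error in $L^2$.

\begin{theo}\label{key}
Let $\eta\in\cB\cap H^{s+1/2}$ and assume that $Y:=|\psi|_{s+1/2}+|u|_s$ is finite. Define $\theta,\omega$ by \eqref{good}. Then, with $C=C(|\eta|_{s+1/2})$,
\begin{gather}
|\Lambda G(\eta)\psi-G(\eta)\omega+V\cdot\nabla\theta|_0\le CY,\label{k1}\\
|\Lambda u-\bu(\eta)\omega|_0\le CY,\label{k2}\\
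|\omega|_{\mez}\le CY,\qquad Y\le C\bigl(|\omega|_{\mez}+|\psi|_s\bigr).\label{k3}
\end{gather}
\end{theo}

\begin{proof}
By \eqref{Hf}, $\|\phi\|_{s+1}+\|v\|_s\le CY$. Since $Lv=0$ and $v$ has trace $u$, \eqref{loc} improves this to
\begin{equation}\label{v}
\|v\|_{s+\mez}\le CY .
\end{equation}
Write $f_1\equiv f_2$ when $\|f_1-f_2\|_{1/2}\le CY$. This relation is preserved under multiplication by $A$. Set
$$
\Theta=\Lambda\varrho,\qquad\Psi=\Lambda\phi-v_y\Theta .
$$
These functions belong to $H^{1/2}(S)\cap C^0_zL^2_x$, and they equal $\theta$ and $\omega$ at $z=0$. By \eqref{v}, \eqref{pr} and \eqref{c1}, componentwise,
\begin{equation}\label{neg}
\Theta\,\nz v\equiv0,\qquad\cR(v,\nz\varrho)\equiv0 .
\end{equation}

\noindent{\sc Step 1.} We apply $\Lambda$ to the equations $\nz\phi=Jv$ and $\dv_{x,z}(Kv)=0$, using \eqref{JK}. The first one gives
\begin{equation}\label{curl}
\nz\Psi=J\Lambda v+\cR(v_y,\nz\varrho)-\Theta\,\nz v_y\equiv J\Lambda v .
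\end{equation}
Hence $\|\Psi\|_1\le CY$, which proves the first inequality in \eqref{k3}. For the second equation, consider
$$
Q=\Lambda(Kv)-\bigl(\partial_z(\Theta v_x),\ -\dv(\Theta v_x)\bigr).
$$
Both terms are divergence free in $(x,z)$. By \eqref{neg}, the second one cancels the part of $\Lambda(Kv)$ in which $\Lambda$ falls on $\varrho$. Together with \eqref{curl} this gives
$$
\dv_{x,z}Q=0,\qquad Q\equiv K\Lambda v=AJ\Lambda v\equiv A\nz\Psi .
$$

\noindent{\sc Step 2.} Let $W=\cH\omega$. The function $\Psi-W$ has zero trace, and its $H^1$ norm is at most $CY$. Moreover
$$
L(\Psi-W)=\dv_{x,z}(A\nz\Psi-Q)
$$
is bounded by $CY$ in $H^{-1/2}$. By \eqref{loc} with $\mu=3/2$ we get $\nz\Psi\equiv\nz W$. So the divergence free field $Q-A\nz W$ is bounded by $CY$ in $H^{1/2}$. Its last component is a sum of three terms in $C^0_zH^{-1}_x$, and its value at $z=0$ is
$$
\Lambda G(\eta)\psi+\dv(\theta V)-G(\eta)\omega .
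$$
Now \eqref{ntrace} and the bound $|\theta\dv V|_0\le CY$ give \eqref{k1}.

\smallskip
\noindent{\sc Step 3.} Applying $\Lambda$ to \eqref{VB}, we find
\begin{align*}
\Lambda V+(\Lambda B)\nabla\eta&=\nabla\omega+\theta\nabla B-\cR(B,\nabla\eta),\\
\Lambda B-\Lambda V\cdot\nabla\eta&=\Lambda G(\eta)\psi+V\cdot\nabla\theta+\textstyle\sum_j\cR(V_j,\partial_j\eta).
\end{align*}
By \eqref{c2} and \eqref{k1}, the right sides differ from $\nabla\omega$ and $G(\eta)\omega$ by at most $CY$ in $L^2$. Solving this linear system gives \eqref{k2}.

Next, split $u$ at frequency $\langle\xi\rangle=\lambda\ge1$. Use \eqref{Hf} for the low part and \eqref{k2} for the high part:
$$
|u|_s=|\Lambda u|_{-\mez}\le C\lambda^{\mez}|\psi|_{s+\mez}+C|\omega|_{\mez}+C\lambda^{-\mez}Y .
$$
For $\lambda$ large this yields $Y\le C(|\omega|_{1/2}+|\psi|_{s+1/2})$. Finally $|\psi|_{s+1/2}\le|\omega|_0+\|B\|_{L^\infty}|\theta|_0$, and $\|B\|_{L^\infty}\le C|\psi|_s$ by \eqref{Hf}. This completes the proof of \eqref{k3}.
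\end{proof}

\subsection{A Rellich inequality}
From now on $\chi_*$ is a fixed smooth function of $y-\eta_*(x)$, equal to $1$ for $y\ge\eta_*-\ell$ and to $0$ for $y\le\eta_*-2\ell$. On $\tO$ it is a function of $z$ alone.

\begin{lemm}\label{rel}
Let $m>\eta_*-\ell$ be Lipschitz and let $N=(-\nabla m,1)$. On the layer $\{\eta_*-2\ell<y<m\}$, let $w\in H^1\cap W^{1,\infty}$ be the gradient of a harmonic function, and let $X\in W^{1,\infty}$ be a vector field. With all norms taken on this layer,
\begin{gather}
\Bigl|\int_{y=m}\Bigl(\mez|w|^2X-(X\cdot w)w\Bigr)\cdot N\,dx\Bigr|\le C\|X\|_{W^{1,\infty}}\|w\|_{L^2}^2,\label{r1}\\
\int_{y=m}|w|^2dx\le C\|w\|_{H^1}\|w\|_{L^2},\qquad\int_{y=m}|w|^3dx\le C\|w\|_{W^{1,\infty}}\|w\|^2_{L^2}.\label{r2}
\end{gather}
\end{lemm}

\begin{proof}
For \eqref{r1}, replace $X$ by $\chi_*X$ and integrate Rellich's identity
$$
\dv_{x,y}\Bigl(\mez|w|^2X-(X\cdot w)w\Bigr)=\mez|w|^2\dv_{x,y}X-w\cdot(w\cdot\ny)X .
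$$
For \eqref{r2}, integrate $\partial_y(\chi_*|w|^k)$ with $k=2,3$.
\end{proof}

\section{A priori estimates in Sobolev spaces}\label{S4}

For $0\le\eps\le1$ consider the equation
\begin{equation}\label{eps}
\partial_tU=F(U)+\eps\Delta U .
\end{equation}
The quantities $u,v,P,a,\theta,\omega$ remain the functions of $U$ defined above. Fix $M>0$. A solution $U\in C^0([0,T];H^s)$, with $T\le1$, is called \emph{admissible} if at all times
\begin{equation}\label{adm}
\eta\in\cB,\qquad|U|_{s+\mez}+|u|_s\le M,\qquad a\ge c/2,
\end{equation}
and if moreover $U\in C^1([0,T];H^\infty)$ when $\eps>0$. In Sections~\ref{S4} and~\ref{S5}, constants depend on $M$ and $c$ but not on $\eps$ or $T$. We set
$$
\nu(t)=\eps|U(t)|_{s+\tdm}\quad(\nu=0\text{ if }\eps=0),\qquad
E(U)=\int a\theta^2dx+\langle G(\eta)\omega,\omega\rangle+|\omega|_0^2 .
$$
This section is devoted to the following estimate.

\begin{prop}\label{energy}
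An admissible solution with $\eps>0$ satisfies
$$
E(U(t))\le E(U(0))+Ct,\qquad\int_0^T\nu\,dt\le C\sqrt\eps .
$$
\end{prop}

\subsection{The equations in the fluid}
Let $U$ be admissible, with $\eps\ge0$. By Corollary~\ref{lip} and interpolation,
\begin{equation}\label{Ut}
|\partial_tU|_{s-\mez}\le C+\nu,\qquad|\partial_tU|_{s-\tdm}\le C,\qquad|U(t)-U(0)|_s\le Ct^{1/4}.
\end{equation}
Identities involving time derivatives are understood for almost every $t$. In the fluid, $\partial_t$ is taken at fixed $(x,y)$. It equals the derivative at fixed $(x,z)$ minus $(\mathcal E\partial_t\eta)\partial_y$. Set
$$
D_t=\partial_t+v\cdot\ny,\qquad d_t=\partial_t+V\cdot\nabla .
$$
By \eqref{F} and the chain rule,
\begin{gather}
d_t\eta=B+\eps\Delta\eta,\qquad d_t\psi=\mez|u|^2-g\eta+\eps\Delta\psi,\label{dt}\\
d_t(f|_\Sigma)=(D_tf+\eps\Delta\eta\,\partial_yf)|_\Sigma .\label{chain}
\end{gather}

By \eqref{dH} and \eqref{Ut}, the pull-back of $\phi$ is Lipschitz in time with values in $H^s(S)$, and its gradient is Lipschitz with values in $L^2(\tO)$. So $\partial_t\phi$ has its gradient in $L^2(\Omega)$, and its trace is
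$$
\partial_t\psi-B\partial_t\eta=-g\eta-\mez|u|^2+\eps(\Delta\psi-B\Delta\eta).
$$
Differentiate \eqref{var} in time, with a fixed $\varphi$ vanishing in a strip along $\Sigma$. Since such $\varphi$ are dense, $\partial_t\phi$ is the image of its trace under $\cH$. Therefore
\begin{equation}\label{bern}
\partial_t\phi=-R+\Phi,\qquad D_tv=\ny(\Phi-q),
\end{equation}
where $\Phi=\eps\cH(\Delta\psi-B\Delta\eta)$ satisfies $\|\Phi\|_s\le C\nu$. Taking $f=v_y$ in \eqref{chain} gives
\begin{equation}\label{dtB}
d_tB=a-g+e,\qquad e=(\partial_y\Phi+\eps\Delta\eta\,\partial_yv_y)|_\Sigma,\qquad|e|_{s-\tdm}\le C\nu .
\end{equation}

\subsection{Estimates for the Taylor coefficient}
The first lemma does not involve time.

\begin{lemm}\label{press}
For states satisfying the first two conditions of \eqref{adm},
\begin{gather}
\|q\|_{s+1}+|a-g|_{s-\mez}\le C,\label{q}\\
\|q_1-q_2\|_s\le C|U_1-U_2|_{s-\mez},\qquad\|a_1-a_2\|_{L^\infty}\le C|U_1-U_2|_{s-\mez}^{1/2}.\label{dq}
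\end{gather}
\end{lemm}

\begin{proof}
Let $\chi(z)$ equal $1$ on the strip under consideration and vanish near $(-\infty,-3\ell]$. On that strip $q$ coincides with $q^\chi=R-\mez\chi|v|^2$. The components $v^j$ of $v$ satisfy $Lv^j=0$. Hence $q^\chi$ is a variational solution with trace $g\eta$ and source
$$
\sigma=-\chi\sum_jA\nz v^j\cdot\nz v^j-\mez[L,\chi]|v|^2 .
$$
By \eqref{v}, \eqref{Lchi} and \eqref{pr} we have $\|\sigma\|_{s-1}\le C$. So \eqref{glob} gives $\|q^\chi\|_{s+1}\le C$. Since $a-g$ is the trace of $-\partial_zq/\partial_z\rho$, we obtain \eqref{q}.

The function $q^\chi_1-q^\chi_2$ is a variational solution for $A_1$, with trace $g(\eta_1-\eta_2)$ and source
$$
\sigma_1-\sigma_2+\dv_{x,z}\bigl((A_2-A_1)\nz q_2^\chi\bigr).
$$
By \eqref{dA} and \eqref{dH}, $\|A_1-A_2\|_{s-1}+\|v_1-v_2\|_{s-1}\le C|U_1-U_2|_{s-1/2}$. All the other factors are bounded in $H^{s-1/2}(S)$, up to smooth functions of $z$, so they multiply $H^{s-1}$ and $H^{s-2}$. The source is thus bounded in $H^{s-2}$ by $C|U_1-U_2|_{s-1/2}$, and \eqref{glob} gives the first part of \eqref{dq}. Taking traces, $|a_1-a_2|_{s-3/2}\le C|U_1-U_2|_{s-1/2}$. Interpolate with \eqref{q} and use $H^{s-1}(\xR^d)\subset L^\infty$.
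\end{proof}

Next we use the elliptic equation for $D_tP$, as in~\cite{CL,IPTT}.

\begin{lemm}\label{DtP}
For an admissible solution with $\eps\ge0$, we have $D_tP=\Pi'+\Pi''$ on $S_\ell$, where
\begin{equation}\label{Pi}
\Pi'|_\Sigma=0,\qquad\|\Pi'\|_{W^{1,\infty}(S_\ell)}\le C(1+\nu),\qquad\|\Pi''\|_{H^s(S_\ell)}\le C\nu .
\end{equation}
If $\eps>0$, then $d_ta=b'+b''$ with $\|b'\|_{L^\infty}\le C(1+\nu)$ and $|b''|_{s-3/2}\le C\nu$.
\end{lemm}

\begin{proof}
We have $D_tP=D_tq-gv_y$. So \eqref{q}, \eqref{dq} and \eqref{Ut} give $\|D_tP\|_s\le C(1+\nu)$. By \eqref{chain} with $f=P$, the trace of $D_tP$ is $\eps a\Delta\eta$.

Inside the fluid $\phi$ and $R$ are harmonic, hence locally Lipschitz in time with values in smooth functions. Let $H=\ny^2\phi$. Then $\Delta_{x,y}q=-H:H$, and \eqref{bern} gives $D_tH=\ny^2(\Phi-q)-H^2$. Since $\Delta_{x,y}v=0$, we also have $\Delta_{x,y}D_tq=D_t\Delta_{x,y}q+2H:\ny^2q$. Therefore
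$$
\Delta_{x,y}D_tP=\bigl(4H:\ny^2q+2\tr H^3\bigr)-2H:\ny^2\Phi .
$$
By \eqref{v}, $\|H\|_{s-1/2}\le C$. So the bracket is bounded by $C$ in $H^{s-1}(S)$, and the last term by $C\nu$ in $H^{s-2}(S)$.

Let $\Pi''\in H^1(S_{2\ell})$ solve $L\Pi''=-2\partial_z\rho\,H:\ny^2\Phi$, with the values $\eps a\Delta\eta$ at $z=0$ and $0$ at $z=-2\ell$. Proposition~\ref{ell} gives $\|\Pi''\|_{H^s(S_{2\ell})}\le C\nu$. Then $\Pi'=D_tP-\Pi''$ has zero trace, and \eqref{loc} gives $\|\Pi'\|_{H^{s+1}(S_\ell)}\le C(1+\nu)$. This proves \eqref{Pi}.

Finally, \eqref{chain} with $f=-\partial_yP$ reads
$$
d_ta=\bigl(\partial_yv\cdot\ny P-\partial_y\Pi'\bigr)\big|_\Sigma-\bigl(\partial_y\Pi''+\eps\Delta\eta\,\partial_y^2q\bigr)\big|_\Sigma=:b'+b'' .
$$
The bounds follow from \eqref{v}, \eqref{q} and \eqref{Pi}, because $\partial_y^2q|_\Sigma$ is bounded in $H^{s-3/2}$ and $|\eps\Delta\eta|_{s-1/2}\le\nu$.
\end{proof}

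\subsection{The system for the good unknown}
In the rest of this section $\eps>0$ and $G=G(\eta)$. Apply \eqref{dH} with large $r$ to $\phi$, and then to $R$ and $\cH\omega$. This shows that all the functions below are smooth in space and Lipschitz in time, which justifies the computations.

Set $\cN=1+|\theta|_1+|\omega|_{3/2}$. By \eqref{k3}, interpolation and the identity $\Lambda\psi=\omega+B\theta$,
\begin{equation}\label{int}
|\theta|_\mu+|\omega|_{\mu+\mez}\le C\cN^\mu\quad(0\le\mu\le1),\qquad\nu\le C\eps\cN .
\end{equation}

\begin{lemm}\label{syst}
We have
$$
d_t\theta=G\omega+\eps\Delta\theta+f_1,\qquad d_t\omega=-a\theta+\eps\Delta\omega+f_2+f_3,
$$
where $|f_1|_0+|f_2|_{1/2}\le C$ and $|f_3|_{\kappa-1/2}\le C\eps\cN$.
\end{lemm}

\begin{proof}
The first equation is \eqref{k1}. For the second, use $d_t\Lambda=\Lambda d_t-[\Lambda,V]\cdot\nabla$, \eqref{dt} and \eqref{VB}:
\begin{align*}
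d_t\omega={}&\mez\Lambda|u|^2-B\Lambda B-[\Lambda,V]\cdot(V+B\nabla\eta)+B[\Lambda,V]\cdot\nabla\eta\\
&-(g+d_tB)\theta+\eps(\Delta\Lambda\psi-B\Delta\theta).
\end{align*}
The first line equals
$$
f_2=\mez\cR(B,B)-\sum_j\Bigl(\mez\cR(V_j,V_j)+[[\Lambda,V_j],B]\partial_j\eta\Bigr),
$$
which is bounded in $H^{1/2}$ by \eqref{c3}. By \eqref{dtB}, the second line equals $-a\theta+\eps\Delta\omega+f_3$ with
$$
f_3=-e\theta+\eps\nabla B\cdot\nabla\theta+\eps\dv(\theta\nabla B).
$$
The bound for $f_3$ follows from $\nabla B\in L^\infty$ and from two cases of \eqref{pr}, namely $H^{s-3/2}\cdot L^2\subset H^{\kappa-1/2}$ and $H^1\cdot H^{s-1}\subset H^{\kappa+1/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{energy}}
We write $\approx$ for equality up to $O(1+\eps\cN^{2-\kappa})$. Since $\kappa<1/2$, this includes errors of size $\nu$ or $\eps\cN^{3/2}$.

\smallskip
\noindent{\sc Step 1: the terms without $G$.} By \eqref{int} and the rule $H^{s-3/2}\cdot H^{1/2}\subset L^2$, we have $|b''\theta|_0\le C\eps\cN^{3/2}$ and $|\theta\nabla a|_0\le C\cN^{1/2}$. Lemmas~\ref{DtP} and~\ref{syst} therefore give
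\begin{equation}\label{e1}
\mez\frac d{dt}\int a\theta^2=\langle a\theta,d_t\theta\rangle+\mez\int(d_ta+a\dv V)\theta^2\approx\langle a\theta,G\omega\rangle-\eps\int a|\nabla\theta|^2 .
\end{equation}
In the same way $\frac d{dt}|\omega|_0^2\approx0$, since $\eps|\nabla\omega|_0^2\le C\eps\cN$.

\smallskip
\noindent{\sc Step 2: the Dirichlet energy.} Let $W=\cH\omega$ and $w=\ny W$. By \eqref{Hf} and \eqref{int}, $\|W\|_{1+\mu}\le C\cN^\mu$ for $0\le\mu\le1$. On $\Sigma$ set $X=(V,B+\eps\Delta\eta)$. Then $\partial_t\eta=X\cdot N$, and $\partial_tW|_\Sigma=d_t\omega-X\cdot w$ by \eqref{chain}. Differentiate $\mez\int_\Omega|w|^2$ and use Green's formula:
\begin{align*}
\mez\frac d{dt}\langle G\omega,\omega\rangle&=\langle G\omega,\partial_tW|_\Sigma\rangle+\mez\int_{y=\eta}|w|^2\partial_t\eta\,dx\\
&=\langle G\omega,d_t\omega\rangle+\int_{y=\eta}\Bigl(\mez|w|^2X-(X\cdot w)w\Bigr)\cdot N\,dx .
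\end{align*}
In the last integral, the part $u=v|_\Sigma$ of $X$ contributes $O(1)$, by \eqref{r1} and \eqref{v}. The other part contributes $O(\eps\cN^{3/2})$, by \eqref{r2} and the bound $\|\Delta\eta\|_{L^\infty}\le C|\theta|_{1/2}$. Moreover $|G\omega|_{-1/2}\le C$ and $|G\omega|_{1/2-\kappa}\le C\cN^{1-\kappa}$. So Lemma~\ref{syst} gives
\begin{equation}\label{e2}
\mez\frac d{dt}\langle G\omega,\omega\rangle\approx-\langle G\omega,a\theta\rangle+\eps\langle G\omega,\Delta\omega\rangle .
\end{equation}

\smallskip
\noindent{\sc Step 3: the dissipation.} Let $Z=\chi_*W$. Green's formula in $S_{2\ell}$, followed by an integration by parts in $x$, gives
$$
\langle G\omega,\Delta\omega\rangle=\int_{S_{2\ell}}(LZ)\Delta Z-\sum_{j\le d}\int_{S_{2\ell}}\bigl(A\nz\partial_jZ+\partial_jA\,\nz Z\bigr)\cdot\nz\partial_jZ .
$$
Here $\|Z\|_2\le C\cN$. By \eqref{Lchi}, $\|LZ\|_0\le C\|W\|_{3/2}$, and by \eqref{pr}, $\|\partial_jA\,\nz Z\|_0\le C\|W\|_{3/2}$. Both are thus $O(\cN^{1/2})$. The trace and Poincar\'e inequalities for $\partial_jZ$ then yield, for some $c_1>0$,
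$$
\langle G\omega,\Delta\omega\rangle\le-c_1|\nabla\omega|_{\mez}^2+C\cN^{3/2}.
$$

When we add \eqref{e1} and \eqref{e2}, the terms $\langle a\theta,G\omega\rangle$ cancel. Since $a\ge c/2$, we get for some $c_2>0$
$$
\frac{dE}{dt}+2c_2\eps\cN^2\le C+C\eps\cN^{2-\kappa}\le C'+c_2\eps\cN^2 .
$$
Integration gives the first claim. As $0\le E\le C$, it also gives $\eps\int_0^T\cN^2dt\le C$, and the second claim follows from \eqref{int}.\qed

\section{Contraction}\label{S5}

A H\"older estimate in $L^2$ is all that we need.

\begin{theo}\label{stab}
There are $\delta_1,T_1>0$, depending on $M$ and $c$, with the following property. Let $U_1,U_2$ be admissible solutions on $[0,T]$, $T\le T_1$, with viscosities $\eps_1,\eps_2\in[0,1]$. If $\|\eta_1(0)-\eta_2(0)\|_{L^\infty}\le\delta_1$, then
$$
\sup_{[0,T]}|U_1-U_2|_0\le C\Bigl(|U_1(0)-U_2(0)|_{\mez}^2+\sqrt{\eps_1}+\sqrt{\eps_2}\Bigr)^{1/4}.
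$$
\end{theo}

\begin{proof}
We work in the variables $(x,y)$. Set $\nu=\nu_1+\nu_2$ and
$$
m=\min(\eta_1,\eta_2),\qquad N=(-\nabla m,1),\qquad w=v_1-v_2,\qquad\bar v=\mez(v_1+v_2).
$$
Define $\sD=\sD_{\rm kin}+\sD_{\rm pot}$ by
$$
\sD_{\rm kin}=\mez\int_{\Omega_1\cap\Omega_2}|w|^2dx\,dy,\qquad\sD_{\rm pot}=\sum_{i=1,2}\int_{\xR^d}\int_m^{\eta_i}P_i\,dy\,dx .
$$
By \eqref{q}, $\partial_yP_i$ is uniformly H\"older continuous near $\Sigma_i$, and on $\Sigma_i$ it is at most $-c/2$. By \eqref{Ut}, $|\eta_1-\eta_2|\le\delta_1+CT_1^{1/4}$. So for small $\delta_1$ and $T_1$,
\begin{equation}\label{Ppos}
\frac c4(\eta_i-y)\le P_i\le C(\eta_i-y)\qquad\text{for }m\le y\le\eta_i .
\end{equation}
In particular $\sD_{\rm pot}$ is comparable to $|\eta_1-\eta_2|_0^2$.

The function $m$ is Lipschitz in $(t,x)$. Near $\Sigma_i$, the pressure $P_i$ is Lipschitz in $(t,x,y)$ by Lemma~\ref{press}, and $v_i$ is bounded in $H^1\cap W^{1,\infty}$ by \eqref{v}. Also $\partial_tv_i\in L^\infty_tL^2(\Omega_i)$ by \eqref{bern}. Hence $\sD$ is absolutely continuous, and the usual rule for differentiating integrals over moving domains applies. Almost everywhere on $\{m=\eta_i\}$, the derivatives of $m$ and $\eta_i$ agree, so that
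\begin{equation}\label{mt}
\partial_tm=v_i|_{y=m}\cdot N+\eps_i\Delta\eta_i\qquad\text{on }\{m=\eta_i\}.
\end{equation}

\noindent{\sc Step 1: the kinetic part.} By \eqref{bern} and \eqref{P}, $\partial_tw=\ny f$, where
$$
f=\partial_t\phi_1-\partial_t\phi_2=-\bar v\cdot w-(P_1-P_2)+\Phi_1-\Phi_2 .
$$
The function $(1-\chi_*)f$, extended by zero, belongs to $H^{1,0}(\Omega_i)$ for both $i$. By \eqref{var}, its gradient is orthogonal to $w$. Green's formula for $\chi_*f$ then gives
$$
\frac{d\sD_{\rm kin}}{dt}=\int_{y=m}\Bigl(f\,w\cdot N+\mez|w|^2\partial_tm\Bigr)dx .
$$
Insert the expression of $f$, and \eqref{mt} with $v_i=\bar v\pm w/2$. The terms containing $\bar v$ form the integral in \eqref{r1} with $X=\bar v$. The terms cubic in $w$ are bounded by \eqref{r2}. The terms containing $\Phi_i$ or $\eps_i\Delta\eta_i$ are $O(\nu)$, because $w|_{y=m}$ is bounded in $L^2\cap L^\infty$. Thus
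\begin{equation}\label{d1}
\frac{d\sD_{\rm kin}}{dt}\le-\int_{y=m}(P_1-P_2)\,w\cdot N\,dx+C\sD_{\rm kin}+C\nu .
\end{equation}

\noindent{\sc Step 2: the potential part.} We have $\partial_tP_i+\dv_{x,y}(P_iv_i)=\Pi_i'+\Pi_i''$, and $P_i=0$ on $\Sigma_i$. Hence
$$
\frac d{dt}\int\!\!\int_m^{\eta_i}P_i=\int\!\!\int_m^{\eta_i}(\Pi_i'+\Pi_i'')+\int_{y=m}P_i\,(v_i\cdot N-\partial_tm)\,dx .
$$
By \eqref{Pi} and \eqref{Ppos}, $|\Pi_i'|\le C(1+\nu)P_i$ in the domain of integration. The integral of $|\Pi_i''|$ is at most
$$
|\eta_1-\eta_2|_0\,\bigl\|\Pi_i''\bigr\|_{L^2_xL^\infty_z(S_\ell)}\le C\|\Pi_i''\|_{H^1(S_\ell)}\le C\nu .
$$
Where $P_1|_{y=m}\ne0$ we have $m=\eta_2$, so $v_1\cdot N-\partial_tm=w\cdot N-\eps_2\Delta\eta_2$. Where $P_2|_{y=m}\ne0$ we have likewise $v_2\cdot N-\partial_tm=-w\cdot N-\eps_1\Delta\eta_1$. Consequently
\begin{equation}\label{d2}
\frac{d\sD_{\rm pot}}{dt}\le\int_{y=m}(P_1-P_2)\,w\cdot N\,dx+C(1+\nu)\sD_{\rm pot}+C\nu .
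\end{equation}
The boundary integrals in \eqref{d1} and \eqref{d2} cancel. By Gronwall's lemma and Proposition~\ref{energy},
$$
\sup_{[0,T]}\sD\le C\bigl(\sD(0)+\sqrt{\eps_1}+\sqrt{\eps_2}\bigr).
$$

\noindent{\sc Step 3: back to the original unknowns.} Let $y=\rho_1(x,z_1)=\rho_2(x,z_2)$. Then $|z_1-z_2|\le2|\mathcal E(\eta_1-\eta_2)(x,z_1)|$, and $z_1=z_2$ outside $S_\ell$. Since $v_2$ is Lipschitz on $S_\ell$, \eqref{dH} with $\mu=1/2$ gives $\sD\le C|U_1-U_2|_{1/2}^2$. We use this at $t=0$.

In the other direction, \eqref{r2} and the Lipschitz bounds on $v_i$ give
$$
|u_1-u_2|_0\le\bigl|w|_{y=m}\bigr|_0+C|\eta_1-\eta_2|_0\le C\sD^{1/4}.
$$
Interpolating between $L^2$ and $H^2$, we also have $|\eta_1-\eta_2|_1\le C\sD^{1/4}$. Since $F(U)$ is a polynomial in the bounded functions $\eta,\nabla\eta,u$, it follows that
$$
|\partial_t(U_1-U_2)|_0\le C\sD^{1/4}+\nu .
$$
Integration in time completes the proof.
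\end{proof}

\section{Well-posedness of the Cauchy problem}\label{S6}

We now prove Theorem~\ref{main}. Let $U_0=(\eta_0,\psi_0)$. We write $E(U)=\mathcal Q_U(\theta,\omega)$, where $\mathcal Q_U$ is the quadratic form on $L^2\times H^{1/2}$ with coefficients $a$ and $G(\eta)$. By \eqref{Gpos}, it defines an equivalent norm when $a\ge c/2$. By \eqref{dq}, \eqref{Gcont}, Corollary~\ref{lip} and \eqref{k3}, we have the following property.

\smallskip
$(*)$ \emph{If $U_k\to U$ in $H^s$, and if these states satisfy the first two conditions of \eqref{adm}, then $a_k\to a$ and $B_k\to B$ uniformly, $\mathcal Q_{U_k}\to\mathcal Q_U$ in norm, and $(\theta_k,\omega_k)\to(\theta,\omega)$ weakly in $L^2\times H^{1/2}$.}

\smallskip
\noindent{\sc Step 1: smoothing the data.} Let $I_\eps=e^{\eps^2\Delta}$ and $U_0^\eps=I_\eps U_0$. By dominated convergence $|U_0^\eps-U_0|_s=o(\eps^{1/2})$. So $|B_0^\eps-B_0|_{s-1}=o(\eps^{1/2})$ by Corollary~\ref{lip}. Now
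$$
\omega_0^\eps=I_\eps\omega_0+[I_\eps,B_0]\theta_0+(B_0-B_0^\eps)I_\eps\theta_0 ,
$$
and $\omega_0\in H^{1/2}$ by \eqref{k3}. Since $B_0$ is Lipschitz, Schur's test shows that the commutator term is $O(\eps)$ in $L^2$ and $O(1)$ in $H^1$. The last term tends to $0$ in $H^{1/2}$, because $|I_\eps\theta_0|_{1/2}\le C\eps^{-1/2}$. Hence $(\theta_0^\eps,\omega_0^\eps)\to(\theta_0,\omega_0)$ strongly in $L^2\times H^{1/2}$. By \eqref{k3}, $u_0^\eps$ is bounded in $H^s$. By $(*)$, $a_0^\eps\to a_0$ uniformly and $E(U_0^\eps)\to E(U_0)$.

\smallskip
\noindent{\sc Step 2: the viscous solutions.} For fixed small $\eps>0$ consider
$$
U(t)=e^{\eps t\Delta}U_0^\eps+\int_0^te^{\eps(t-\tau)\Delta}F(U(\tau))\,d\tau .
$$
For bounded $t$, the operator $e^{\eps t\Delta}$ has norm $O(t^{-\gamma/2})$ from $H^r$ to $H^{r+\gamma}$. By Corollary~\ref{lip} and the contraction principle, with $\gamma=1$, there is a local solution $U^\eps$, continuous in $H^s$. It can be continued as long as $|U^\eps-U_0|_s\le\delta/2$. Taking $\gamma=3/2$, we see that continuity in $H^r$ implies continuity in $H^{r+1/2}$ on the same interval. So $U^\eps$ is $C^1$ with values in $H^\infty$.

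For small $\eps$, the inequalities
\begin{equation}\label{boot}
|U^\eps-U_0|_s\le\delta/2,\qquad a^\eps\ge c/2,\qquad E(U^\eps)\le E(U_0)+1
\end{equation}
hold at $t=0$ with a margin independent of $\eps$. As long as they hold, \eqref{Gpos} and \eqref{k3} show that $U^\eps$ is admissible, with $M$ independent of $\eps$. Then \eqref{Ut}, \eqref{dq} and Proposition~\ref{energy} give
$$
|U^\eps(t)-U_0^\eps|_s\le Ct^{1/4},\qquad\|a^\eps(t)-a_0^\eps\|_{L^\infty}\le Ct^{1/8},\qquad E(U^\eps(t))\le E(U_0^\eps)+Ct .
$$
By continuity, $U^\eps$ exists and satisfies \eqref{boot} on an interval $[0,T]$ independent of $\eps$. We take $T\le T_1$.

\smallskip
\noindent{\sc Step 3: passage to the limit.} By Theorem~\ref{stab}, $U^\eps$ is a Cauchy family in $C^0([0,T];L^2)$ as $\eps\to0$. By interpolation it converges in $C^0([0,T];H^s)$. By Corollary~\ref{lip}, the limit $U$ solves \eqref{ww} with initial value $U_0$, and $u^\eps\to u$ in $C^0([0,T];H^{s-1})$. Weak lower semicontinuity and $(*)$ show that $U$ satisfies \eqref{adm} at every time, and that
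\begin{equation}\label{Elim}
E(U(t))\le E(U_0)+Ct .
\end{equation}
In particular properties (2) and (3) hold. Each $U(t_0)$ satisfies the hypotheses of the theorem, with $h,h',c$ halved.

\smallskip
\noindent{\sc Step 4: uniqueness.} Let $\tilde U$ be a solution which is continuous in $H^s$, with $|\tilde U|_{s+1/2}+|\tilde u|_s$ bounded and $\inf\tilde a>0$. Suppose that $\tilde U(t_0)=U(t_0)$. Carry out the construction of \S\ref{S3.1} around $\eta(t_0)$. On a short interval to the right of $t_0$ both solutions are admissible, for suitable $M$ and $c$. They agree there by Theorem~\ref{stab} with $\eps_1=\eps_2=0$. The set of times at which they agree is closed, so they agree at all later times. This proves uniqueness, in a class larger than that of the theorem.

\smallskip
\noindent{\sc Step 5: continuity in time.} We follow the classical argument for hyperbolic systems (see~\cite{Ma}). By $(*)$ and \eqref{Elim}, as $t\to0^+$ the pair $(\theta(t),\omega(t))$ tends weakly to $(\theta_0,\omega_0)$, and
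$$
\limsup_{t\to0^+}\mathcal Q_{U_0}(\theta(t),\omega(t))\le\mathcal Q_{U_0}(\theta_0,\omega_0).
$$
The convergence is therefore strong in $L^2\times H^{1/2}$. Since $\Lambda\psi=\omega+B\theta$, we get $U(t)\to U_0$ in $H^{s+1/2}$.

By \eqref{Gcont}, $\bu(\eta)\omega$ converges to its initial value in $H^{-1/2}$. The difference $\Lambda u-\bu(\eta)\omega$ converges to its initial value in $H^{-3/2}$, and it is bounded in $L^2$ by \eqref{k2}. So it also converges in $H^{-1/2}$. Hence $u(t)\to u_0$ in $H^s$.

Now apply Steps 1--3 and this argument to the data $U(t_0)$. By Step 4, the resulting solution coincides with $U(t_0+\cdot)$ for small times. This gives continuity from the right at every $t_0<T$. Finally, the equations and the Taylor coefficient are invariant under $(t,\eta,\psi)\mapsto(-t,\eta,-\psi)$, and the same reasoning gives continuity from the left at every $t_0>0$. Theorem~\ref{main} is proved.\qed

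\begin{thebibliography}{99}

\bibitem{Ai} A. Ai, \emph{Low regularity solutions for gravity water waves}, arXiv:1712.07821.

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163; arXiv:1212.0626.

\bibitem{ABZE} T. Alazard, N. Burq and C. Zuily, \emph{The water waves equations: from Zakharov to Euler}, arXiv:1212.0632.

\bibitem{ABZS} T. Alazard, N. Burq and C. Zuily, \emph{Strichartz estimates and the Cauchy problem for the gravity water waves equations}, arXiv:1404.4276.

\bibitem{AM} T. Alazard and G. M\'etivier, \emph{Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves}, Comm. Partial Differential Equations 34 (2009), 1632--1704.

\bibitem{Al} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

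\bibitem{CL} D. Christodoulou and H. Lindblad, \emph{On the motion of the free surface of a liquid}, Comm. Pure Appl. Math. 53 (2000), 1536--1602.

\bibitem{CS} W. Craig and C. Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.

\bibitem{Ho} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, \emph{Rough global solutions for 3D gravity waves with nonlocalized data}, arXiv:2611.36584.

\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.

\bibitem{Ig} T. Iguchi, \emph{A shallow water approximation for water waves}, J. Math. Kyoto Univ. 49 (2009), 13--55.

\bibitem{La} D. Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005), 605--654.

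\bibitem{LaB} D. Lannes, \emph{The water waves problem: mathematical analysis and asymptotics}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.

\bibitem{Ma} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

\bibitem{MR} N. Masmoudi and F. Rousset, \emph{Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations}, arXiv:1202.0657.

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{WZZZ} C. Wang, Z. Zhang, W. Zhao and Y. Zheng, \emph{Local well-posedness and break-down criterion of the incompressible Euler equations with free boundary}, arXiv:1507.02478.

\bibitem{Wu1} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997), 39--72.

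\bibitem{Wu2} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. 12 (1999), 445--495.

\bibitem{Za} V. E. Zakharov, \emph{Stability of periodic waves of finite amplitude on the surface of a deep fluid}, J. Appl. Mech. Tech. Phys. 9 (1968), 190--194.

\end{thebibliography}

\end{document}
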